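\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Rb}{\overline R}
\newcommand{\e}{\mathsf e}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\diag}{diag}
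\DeclareMathOperator*{\Sym}{Sym}

\begin{document}

\title[R-matrix presentation in type $A_{2n-1}^{(2)}$]
{A short proof of the R-matrix presentation of the quantum affine algebra
of type $A_{2n-1}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Jing, Zhang and Liu identifies the RTT algebra of type
$A_{2n-1}^{(2)}$ with an extension of the Drinfeld realization. We give a
shorter proof that needs neither rank reduction nor the universal R-matrix,
and in which the quadratic and Serre relations follow from a dimension count.
The central element is not specialized, and the scalar normalization of the
R-matrix is arbitrary.
\end{abstract}

\thanks{MSC (2020): Primary 17B37. Keywords: twisted quantum affine algebras,
RTT relations, Drinfeld realization, Gauss decomposition, Shapovalov form.}

\maketitle

\section{Introduction}

A quantum affine algebra can be described by Chevalley generators, by the
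currents of Drinfeld \cite{Dr}, or by two matrices $L^\pm(u)$ satisfying the
RTT relations of Reshetikhin and Semenov-Tian-Shansky \cite{RS}. The first two
descriptions were compared by Beck \cite{Be} in the untwisted types and by
Damiani \cite{Da1,Da2} in general. Ding and Frenkel \cite{DF} found that in
type $A$ the currents are produced by the Gauss decomposition of $L^\pm(u)$,
and Jing, Liu and Molev \cite{JLM1,JLM2} extended this to types $B$, $C$ and
$D$. Type $A_{2n-1}^{(2)}$ was studied at level zero by Liashyk and Pakuliak
\cite{LP}. The isomorphism theorem with a central element is due to Jing,
Zhang and Liu \cite{JZL}.

The proof in \cite{JZL} follows \cite{JLM1}. It lowers the rank by means of
quasideterminants and quantum minors, imports the type $A$ relations from
\cite{DF}, and calculates the other relations in ranks one and two. It then
builds an inverse map from the product formula for the universal R-matrix, as
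in \cite{FM}. Rank reduction is also the basis of recent work in the
orthosymplectic case \cite{HT}.

Here we prove the theorem of \cite{JZL} (Theorem~\ref{thm:main} below) without
these tools, using two observations. First, both sides of
$L_2(v)^{-1}RL_1(u)=L_1(u)R'L_2(v)^{-1}$ have a Gauss decomposition on
$\CC^{2n}\ot\CC^{2n}$. Comparing the factors gives all relations involving the
diagonal generators at once, and shows that the currents generate the RTT
algebra. Second, the remaining relations, quadratic and Serre, need no
verification. The relations already found determine the Shapovalov form, and
the limit $q=1$ shows that the RTT algebra is too small for anything in the
radical of that form to survive. The same argument gives injectivity.

We quote the Yang--Baxter equation and unitarity of Jimbo's R-matrix,
Damiani's isomorphism between the Drinfeld and Drinfeld--Jimbo presentations,
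and textbook facts about the latter. We use no earlier theorem on RTT
algebras. Several of the devices are familiar. The above form of the RTT
relation is used entry by entry in \cite{DF}. Proposition~\ref{prop:HC} is a
form of the Drinfeld double construction. The subalgebra $U^\circ$ imitates
the definition of the Yangian of $\mathfrak{sl}_N$ in \cite{Mo}. For PBW and
specialization arguments in other RTT algebras see \cite{GM,GRW,XLZ}.

\section{Twisted quantum affine algebra}

\subsection{Drinfeld presentation}
Throughout, $n\ge2$, $\KK=\CC(q)$ and $a'=2n+1-a$. Let
$\Lambda=\ZZ\de\oplus\ZZ\ep_1\oplus\dots\oplus\ZZ\ep_n$, where the $\ep_a$ are
orthonormal and $(\de,\Lambda)=0$. Order $\Lambda$ lexicographically:
$m\de+\sum m_a\ep_a>0$ if the first nonzero term of $(m,m_1,\dots,m_n)$ is
positive. Put $\ep_{a'}=-\ep_a$ and $\al_i=\ep_i-\ep_{i+1}$ for $1\le i\le n$,
so that $\al_n=2\ep_n$. Set
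\begin{gather*}
d_i=\tfrac12(\al_i,\al_i),\qquad q_i=q^{d_i},\qquad
A_{ij}=(\al_i,\al_j)/d_i,\qquad d_{ij}=\max(d_i,d_j),\\
\theta_{ij}(x)=\frac{q^{(\al_i,\al_j)}x^{d_{ij}}-1}{x^{d_{ij}}-q^{(\al_i,\al_j)}}.
\end{gather*}
Let $T=\KK[q^{\pm c/2},t_1^{\pm1},\dots,t_n^{\pm1}]$ be a Laurent polynomial
ring, with $k_i=t_it_{i+1}^{-1}$ for $i<n$ and $k_n=q^ct_n^2$. We write
$u_\pm=uq^{\pm c/2}$ and $\de(x)=\sum_{m\in\ZZ}x^m$.

\begin{defin}
The algebra $\wt U_q$ is generated by $T$ and the coefficients of
\[
x_i^\pm(u)=\sum_{m\in d_i\ZZ}x^\pm_{i,m}u^{-m},\qquad
\vp_i^\pm(u)=k_i^{\pm1}+\sum_{m\in d_i\ZZ,\ \pm m>0}\vp^\pm_{i,m}u^{-m}
\qquad(1\le i\le n).
\]
It is graded by $\deg T=0$, $\deg\vp^\pm_{i,m}=m\de$ and
$\deg x^\pm_{i,m}=\pm(\al_i+\de_{in}\de)+m\de$. The relations say that
$q^{c/2}$ is central, that $t_ay=q^{(\ep_a,\deg y)}yt_a$ for homogeneous $y$,
and that
\begin{gather}
[\vp_i^\pm(u),\vp_j^\pm(v)]=0,\qquad
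\theta_{ij}(uq^c/v)\vp_i^-(u)\vp_j^+(v)=\theta_{ij}(uq^{-c}/v)\vp_j^+(v)\vp_i^-(u),
\label{D1}\\
\begin{aligned}
\vp_i^\pm(u)x_j^+(v)\vp_i^\pm(u)^{-1}&=\theta_{ij}(u/v_\mp)x_j^+(v),\\
\vp_i^\pm(u)^{-1}x_j^-(v)\vp_i^\pm(u)&=\theta_{ij}(u/v_\pm)x_j^-(v),
\end{aligned}\label{D2}\\
[x_i^+(u),x_j^-(v)]=\frac{\de_{ij}}{q_i-q_i^{-1}}
\Big(\de\big((uq^{-c}/v)^{d_i}\big)\vp_i^+(v_+)
-\de\big((uq^{c}/v)^{d_i}\big)\vp_i^-(u_+)\Big).\label{D3}
\end{gather}
The algebra $U_q$ is the quotient of $\wt U_q$ by the quadratic and Serre
relations
\begin{gather}
(u^{d_{ij}}-q^{\pm(\al_i,\al_j)}v^{d_{ij}})x_i^\pm(u)x_j^\pm(v)
=(q^{\pm(\al_i,\al_j)}u^{d_{ij}}-v^{d_{ij}})x_j^\pm(v)x_i^\pm(u),\label{S1}\\
\Sym_{u_1,\dots,u_r}\sum_{l=0}^r(-1)^l{r\brack l}_{q_i}
x_i^\pm(u_1)\cdots x_i^\pm(u_l)x_j^\pm(v)x_i^\pm(u_{l+1})\cdots x_i^\pm(u_r)=0,
\label{S2}\\
\begin{aligned}
\Sym_{u_1,u_2}\,(q^{\pm2}u_1+u_2)\big(&x_n^\pm(v)x_{n-1}^\pm(u_1)x_{n-1}^\pm(u_2)
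+x_{n-1}^\pm(u_1)x_{n-1}^\pm(u_2)x_n^\pm(v)\\
&-(q^2+q^{-2})x_{n-1}^\pm(u_1)x_n^\pm(v)x_{n-1}^\pm(u_2)\big)=0,
\end{aligned}\label{S3}
\end{gather}
where $i\ne j$ and $r=1-A_{ij}$ in \eqref{S2}. The quotient map is denoted by
$\pr$.
\end{defin}

Thus $U_q$ is the Drinfeld realization of type $A_{2n-1}^{(2)}$, with its torus
$T_0=\KK[q^{\pm c},k_i^{\pm1}]$ enlarged to $T$. (In terms of the generators
$q^{mc/2}\vp^\pm_{i,m}$, only integer powers of $q^c$ occur in the relations.
The case $r=3$ of \eqref{S2} is redundant by \cite[Remark 3.10]{Da2}.)
Damiani's theorem \cite{Da1,Da2} states that the Drinfeld realization is
isomorphic to the Drinfeld--Jimbo algebra, compatibly with the root lattice
grading and with $T_0$ as the Cartan part. We have shifted the $n$th simple
root by $\de$ to match the R-matrix. So the real roots are
\[
\pm\ep_a\pm\ep_b+m\de\quad(a<b\le n),\qquad \pm2\ep_a+(2m+1)\de\quad(a\le n),
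\]
and $m\de\ne0$ has multiplicity $n$ for even $m$ and $n-1$ for odd $m$. Let
$p(\be)$ be the Kostant partition function of the roots that are positive in
$\Lambda$.

\subsection{Harish-Chandra maps}
Let $\Ac$ be a $\Lambda$-graded algebra with a homomorphism $T\to\Ac_0$. A
\emph{Harish-Chandra map} is a $T$-bimodule map $\pi:\Ac\to T$ such that
\[
\pi(1)=1,\qquad \pi(\Ac_{<0}\Ac)=\pi(\Ac\Ac_{>0})=0.
\]
Call $\Ac$ \emph{small} if it is spanned by $YTX$ for some graded subspaces
$X=\bigoplus_{\be\ge0}X_\be$ and $Y=\bigoplus_{\be\ge0}Y_{-\be}$ with
$X_0=Y_0=\KK$ and $\dim X_\be,\dim Y_{-\be}\le p(\be)$. Call a graded
subalgebra $S$ \emph{large} if for every $\be>0$ there are $s_i\in S_\be$ and
$s_i'\in S_{-\be}$, $1\le i\le p(\be)$, with $\det[\pi(s_is_j')]\ne0$.

\begin{prop}\label{prop:Uq}
The algebra $U_q$ is small, and it has a Harish-Chandra map $\pi_q$ for which
$U_q$ itself is large.
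\end{prop}

\begin{proof}
The Drinfeld--Jimbo algebra has the triangular decomposition
$U^-\ot T_0\ot U^+$ \cite[\S3.2]{Lu}. Multiplication followed by projection to
$T_0$ gives the Shapovalov pairing $U^+_\be\times U^-_{-\be}\to T_0$. By
\cite[Proposition 3.1.6]{Lu} its leading coefficient, that of $k_\be$, is a
nonzero multiple of Lusztig's bilinear form. By the quantum Gabber--Kac theorem
\cite[Theorem 33.1.3]{Lu}, this form is nondegenerate and $\dim U^\pm_{\pm\be}$
is given by the usual partition function. Hence the Shapovalov determinants
are nonzero.

Our positive roots differ from the usual ones by a finite set, so they are
obtained from them by an element $w$ of the Weyl group. Indeed, as long as the
two sets differ, some simple root is negative, and reflecting in it decreases
the difference. The braid group automorphism attached to $w$ preserves $T_0$
and acts on degrees by $w$ \cite[\S37.1]{Lu}. Let $X$ and $Y$ be the images of
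$U^+$ and $U^-$. Then $U_q=Y\ot T\ot X$, and we take for $\pi_q$ the projection
to $T$.
\end{proof}

\begin{lem}\label{lem:rad}
Let $\Ac$ be small, with a Harish-Chandra map $\pi$ and a large subalgebra $S$.
If $z\in\Ac$ and $\pi(SzS)=0$, then $z=0$.
\end{lem}

\begin{proof}
Choose homogeneous bases $\{x_k\}$ of $X$ and $\{y_l\}$ of $Y$. Since
$\Ac_\be\subset TX_\be+\Ac_{<0}\Ac$, the matrix $[\pi(s_is'_j)]$ is a left
multiple of $[\pi(x_ks_j')]$, where $x_k$ runs over the basis of $X_\be$. The
latter matrix has at most $p(\be)$ rows, so it is square and nonsingular. The
same holds for $[\pi(s_iy_l)]$. Also, $\pi$ is multiplicative on $\Ac_0$,
because $\Ac_0\subset T+\Ac\Ac_{>0}$.

Write $z=\sum y_l\tau_{lk}x_k$ with $\tau_{lk}\in T$, and suppose that some
$\tau_{lk}\ne0$. Among such pairs minimize first $\be=\deg x_k$ and then
$\al=-\deg y_l$. For the elements $s_i\in S_\al$ and $s'_j\in S_{-\be}$ we get
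\[
0=\pi(s_izs_j')=\sum_{\deg y_l=-\al,\ \deg x_k=\be}
\pi(s_iy_l)\,\tau_{lk}\,\pi(x_ks_j').
\]
As $T$ is a domain, all $\tau_{lk}$ in this sum vanish, a contradiction.
\end{proof}

\begin{lem}\label{lem:unique}
The only Harish-Chandra map on $\wt U_q$ is $\pi_q\circ\pr$.
\end{lem}

\begin{proof}
Let $\Ac=\wt U_q$ and $J=\Ac_{<0}\Ac+\Ac\Ac_{>0}$. It suffices to show that
every monomial lies in $T+J$. We use induction on the number of factors
$x^\pm_{i,m}$. By \eqref{D1} and \eqref{D2}, we can move all $\vp^-_{i,m}$ to
the left and all $\vp^+_{i,m}$ to the right without changing this number. Any
term that still contains one of them lies in $J$. By \eqref{D3} and induction
we may commute the $x^+$'s past the $x^-$'s. This leaves a product $y^-y^+$,
where $y^\pm$ is a monomial in the $x^\pm_{i,m}$. If its degree is nonzero, it
lies in $J$. Otherwise either it is empty or $\deg y^+=-\deg y^-\ne0$, and in
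the second case one of $y^-y^+$ and $y^+y^-$ lies in $\Ac\Ac_{>0}$.
\end{proof}

\section{Extended quantum affine algebra $U_q^{\ext}(A_{2n-1}^{(2)})$}

Fix any $f(x)\in\KK[[x]]$ with $f(0)\ne0$. The series used in \cite{JZL} is one
such choice. Put $g_m(x)=(x-1)/(q^mx-q^{-m})$, and for $1\le a,b\le n+1$ define
\begin{equation}\label{rho}
\begin{gathered}
\rho_{aa}(x)=1,\qquad \rho_{ab}(x)=g_1(x)\quad(a<b,\ a\ne n),\qquad
\rho_{n,n+1}(x)=g_2(x^2),\\
\rho_{ba}(x)=\rho_{ab}(1/x)^{-1}.
\end{gathered}
\end{equation}
For $j\le n$ let $\gamma_{aj}=\rho_{a,j+1}/\rho_{aj}$. Explicitly,
\begin{equation}\label{gamma}
\gamma_{n+1,n-1}(x)=\frac{q^{-1}x+q}{x+1},\qquad
\gamma_{aj}(x)=g_{(\ep_a,\al_j)}(x^{d_j})\quad\text{in all other cases}.
\end{equation}

\begin{defin}
The algebra $\wt U^{\ext}_q$ is generated by an invertible central element
$q^{c/2}$ and the coefficients of
\[
X_i^\pm(u)=\sum_{m\in d_i\ZZ}X^\pm_{i,m}u^{-m}\quad(i\le n),\qquad
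h_a^\pm(u)=\sum_{m\ge0}h^\pm_{a,\pm m}u^{\pm m}\quad(a\le n+1).
\]
Write $\psi_i^\pm(u)=h_i^\pm(u)^{-1}h_{i+1}^\pm(u)$. The relations are
\begin{gather}
h^+_{a,0}h^-_{a,0}=h^-_{a,0}h^+_{a,0}=h^+_{n,0}h^+_{n+1,0}=1,\qquad
\psi_n^\pm(-u)=\psi_n^\pm(u),\label{E0}\\
\begin{gathered}
{}[h_a^\pm(u),h_b^\pm(v)]=0,\\
(f\rho_{ab})(uq^c/v)\,h_a^+(u)h_b^-(v)=(f\rho_{ab})(uq^{-c}/v)\,h_b^-(v)h_a^+(u),
\end{gathered}\label{E1}\\
\begin{aligned}
h_a^\pm(u)X_j^+(v)h_a^\pm(u)^{-1}&=\gamma_{aj}(u/v_\pm)X_j^+(v),\\
h_a^\pm(u)^{-1}X_j^-(v)h_a^\pm(u)&=\gamma_{aj}(u/v_\mp)X_j^-(v),
\end{aligned}\label{E2}\\
\begin{aligned}
{}[X_i^+(u),X_j^-(v)]=\de_{ij}(q_i-q_i^{-1})
\Big(&\de\big((uq^{-c}/v)^{d_i}\big)q^{\de_{in}c}\psi_i^-(v_+)\\
&-\de\big((uq^{c}/v)^{d_i}\big)q^{-\de_{in}c}\psi_i^+(u_+)\Big).
\end{aligned}\label{E3}
\end{gather}
The \emph{extended quantum affine algebra}
$U_q^{\ext}=U_q^{\ext}(A_{2n-1}^{(2)})$ is obtained by also imposing
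\eqref{S1}--\eqref{S3} on the series $X_i^\pm(uq^i)$ in place of $x_i^\pm(u)$.
\end{defin}

\begin{remark}
This is \cite[Definition 3.1]{JZL} in compressed form, with three misprints of
the arXiv text corrected.
(i) The series $h_a^\pm(u)$ is expanded in $u^{\pm1}$, like $L^\pm(u)$.
(ii) The factor in \eqref{S3} is $q^{\pm2}u_1+u_2$, as in
\cite[Definition 2.1]{JZL}.
(iii) It is the ratio $\psi_n^\pm(u)$ that is even, as \eqref{E3} already
forces, and not $h_n^\pm(u)$ and $h_{n+1}^\pm(u)$ separately. These cannot be
even in the R-matrix algebra, which has the automorphism
$L^\pm(u)\mapsto(1+u^{\pm1})L^\pm(u)$.
\end{remark}

\begin{prop}\label{prop:sigma}
There is a homomorphism $\varsigma:\wt U_q\to\wt U_q^{\ext}$ fixing $q^{c/2}$
such that
\[
t_a\mapsto h^+_{a,0},\qquad
x_i^\pm(u)\mapsto\frac{X_i^\pm(uq^i)}{q_i-q_i^{-1}},\qquad
\vp_i^\pm(u)\mapsto q^{\pm\de_{in}c}\psi_i^\mp(uq^i).
\]
It induces $\varsigma:U_q\to U_q^{\ext}$. If $b^\pm_m$ are defined by
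$h_1^\pm(u)=\exp\big(\sum_{m>0}b_m^\pm u^{\pm m}\big)h^\pm_{1,0}$, then
\begin{equation}\label{span}
U_q^{\ext}=\KK[b^+]\,\varsigma(U_q)\,\KK[b^-].
\end{equation}
\end{prop}

\begin{proof}
The relations with $t_a$ are the constant terms of \eqref{E1} and \eqref{E2},
and \eqref{D3} becomes \eqref{E3}. Both \eqref{D1} and \eqref{D2} reduce to
\[
(\gamma_{i+1,j}/\gamma_{ij})(xq^{i-j})=\theta_{ij}(x),
\]
which is read off from \eqref{gamma}. Since
$h^\pm_a=h^\pm_1\psi^\pm_1\cdots\psi^\pm_{a-1}$, the algebra $U_q^{\ext}$ is
generated by $\varsigma(U_q)$ and the $b_m^\pm$. Taking logarithms in
\eqref{E1} and \eqref{E2} gives $[b_m^\pm,\varsigma(U_q)]\subset\varsigma(U_q)$
and $[b^+_m,b^-_l]\in\KK[q^{\pm c/2}]$. This implies \eqref{span}.
\end{proof}

\section{R-matrix realization}

\subsection{The algebra $U(R)$}
Let $\xi=-q^{-2n}$, $\kappa=q-q^{-1}$ and
$(\bar1,\dots,\overline{2n})=(n-1,\dots,0,0,\dots,1-n)$. In terms of the matrix
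units $\e_{ab}$, $1\le a,b\le2n$, Jimbo's R-matrix is
\begin{align*}
\Rb(x)={}&\sum_a\e_{aa}\ot\e_{aa}+g_1(x)\sum_{a\ne b,b'}\e_{aa}\ot\e_{bb}
+\frac{\kappa}{qx-q^{-1}}\sum_{a<b,\ a\ne b'}
(x\,\e_{ab}\ot\e_{ba}+\e_{ba}\ot\e_{ab})\\
&+\frac1{(x-q^{-2})(x-\xi)}\sum_{a,b}c_{ab}(x)\,\e_{a'b'}\ot\e_{ab},
\end{align*}
where
\[
c_{ab}(x)=\begin{cases}
(q^{-2}x-\xi)(x-1),&a=b,\\
(q^{-2}-1)\big(q^{\bar a-\bar b}\xi(x-1)-\de_{ab'}(x-\xi)\big),&a<b,\\
(q^{-2}-1)x\big(q^{\bar a-\bar b}(x-1)-\de_{ab'}(x-\xi)\big),&a>b.
\end{cases}
\]
It satisfies (see \cite{Ji} and \cite[\S2]{LP})
\[
\Rb_{12}(x)\Rb_{13}(xy)\Rb_{23}(y)=\Rb_{23}(y)\Rb_{13}(xy)\Rb_{12}(x),\qquad
\Rb_{12}(x)\Rb_{21}(1/x)=1.
\]
Put $R(x)=f(x)\Rb(x)$ and $\wh R(x)=(x-q^{-2})(x-\xi)\Rb(x)$. The following
properties are visible from the formula. The matrix $\Rb(x)$ preserves the
weight $\ep_a+\ep_b$ of the basis vector $(a,b)$. The matrix $\Rb(0)$ is lower
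triangular in the first factor and upper triangular in the second, with
diagonal entries $q^{1-(\ep_a,\ep_b)}$. The entries of $\wh R(x)$ are
polynomials over $\Oc=\CC[q^{\pm1}]$, and $\wh R(x)=x^2-1$ at $q=1$. Finally,
$\wh R(\xi)$ is a nonzero multiple of
$Q=\sum_{a,b}q^{\bar a-\bar b}\e_{a'b'}\ot\e_{ab}$.

\begin{defin}
The algebra $U(R)$ is generated by an invertible central element $q^{c/2}$ and
the coefficients of the $2n\times2n$ matrices $L^\pm(u)$ with entries
$l^\pm_{ab}(u)=\sum_{m\ge0}l^\pm_{ab}[\mp m]u^{\pm m}$. The relations are
\begin{gather}
l^+_{ab}[0]=l^-_{ba}[0]=0\qquad(a<b),\label{R1}\\
l^+_{aa}[0]l^-_{aa}[0]=l^-_{aa}[0]l^+_{aa}[0]=l^+_{nn}[0]l^+_{n'n'}[0]=1,
\label{R2}\\
\wh R(u/v)L_1^\pm(u)L_2^\pm(v)=L_2^\pm(v)L_1^\pm(u)\wh R(u/v),\label{R3}\\
R(uq^c/v)L_1^+(u)L_2^-(v)=L_2^-(v)L_1^+(u)R(uq^{-c}/v).\label{R4}
\end{gather}
\end{defin}

In \eqref{R3} we have cancelled a scalar factor, and \eqref{R4} is expanded in
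$u/v$. The algebra is graded by $\deg l^\pm_{ab}[m]=\ep_a-\ep_b+m\de$. Apart
from the diagonal zero modes, the generators $l^+$ not killed by \eqref{R1}
have negative degree, and the generators $l^-$ have positive degree.

Let $u\to0$ or $v\to\infty$ in \eqref{R3} and \eqref{R4}, and take a diagonal
entry in the corresponding factor. Using \eqref{R1}, but not \eqref{R2}, we get
\begin{equation}\label{torus}
l^\pm_{aa}[0]\,y=q^{\pm(\ep_a,\deg y)}\,y\,l^\pm_{aa}[0]
\qquad\text{for homogeneous }y.
\end{equation}
Write $t_a=l^+_{aa}[0]$. This gives a homomorphism $T\to U(R)_0$. At $u=\xi v$
relation \eqref{R3} becomes
\begin{equation}\label{QLL}
QL_1^\pm(\xi v)L_2^\pm(v)=L_2^\pm(v)L_1^\pm(\xi v)Q.
\end{equation}
Its constant term in row $(a,a')$ and column $(n,n')$ gives
$t_{a'}t_a=t_nt_{n'}=1$. So the matrix $D=\diag(t_1,\dots,t_{2n})$ is defined
over $T$, with $t_{a'}=t_a^{-1}$, and $D_1D_2$ commutes with $\Rb(x)$.

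\begin{prop}\label{prop:HC}
The algebra $U(R)$ has a Harish-Chandra map $\pi_R$.
\end{prop}

\begin{proof}
Let $\Fc^\pm$ be the free $\KK[q^{\pm c/2}]$-algebra on the coefficients of
$L^\pm(u)$, and let $\Fc$ be generated by both, subject only to \eqref{R4}.
This relation has the form $L_2^-L_1^+=RL_1^+L_2^-R'^{-1}$, so it rewrites each
product $l^-l^+$ as a finite combination of products $l^+l^-$. The rewriting
terminates and has no overlaps. Hence $\Fc=\Fc^+\ot\Fc^-$ over
$\KK[q^{\pm c/2}]$, by the diamond lemma \cite{Bg}. Define homomorphisms
$\chi^\pm:\Fc^\pm\to T$ by $L^\pm(u)\mapsto D^{\pm1}$, and put
$\pi(yx)=\chi^+(y)\chi^-(x)$ for $y\in\Fc^+$, $x\in\Fc^-$.

Let $C^\pm$ be the difference of the two sides of \eqref{R3}. Let
$W^\pm\subset\Fc^\pm$ be spanned by the coefficients of $C^\pm$ and the zero
modes in \eqref{R1}. Then $\chi^\pm(W^\pm)=0$. By \eqref{R4} and the
Yang--Baxter equation,
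\[
L_3^-C^+_{12}=R_{23}R_{13}\,C^+_{12}L_3^-\,(R'_{13}R'_{23})^{-1},\qquad
C^-_{23}L_1^+=R_{12}R_{13}\,L_1^+C^-_{23}\,(R'_{13}R'_{12})^{-1}.
\]
Here the $i$th factor carries the variable $u_i$, and $R_{ij}$, $R'_{ij}$ have
arguments $u_iq^{c}/u_j$, $u_iq^{-c}/u_j$. Likewise
\[
L_2^-L_1^+[0]=R(0)L_1^+[0]L_2^-R(0)^{-1},\qquad
L_2^-[0]L_1^+=R(0)L_1^+L_2^-[0]R(0)^{-1}.
\]
As $R(0)$ is triangular, these four identities give
$\Fc^-W^+\subset W^+\Fc^-$ and $W^-\Fc^+\subset\Fc^+W^-$. The ideal generated
by $W^\pm$ is therefore $\Fc^+W^+\Fc+\Fc W^-\Fc^-$, and $\pi$ vanishes on it.
Modulo this ideal, each product $z$ in \eqref{R2} is central by \eqref{torus},
and $\pi(yzx)=\pi(yx)$ for $y\in\Fc^+$, $x\in\Fc^-$. So $\pi$ descends to a
$T$-bimodule map $\pi_R:U(R)\to T$.

An element of negative degree is a sum of products $yx$ with $\deg y<0$, and
then $\pi(y\Fc)=\chi^+(y)\pi(\Fc)=0$. Positive degrees are treated
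symmetrically.
\end{proof}

\subsection{The subalgebra $U^\circ$}
For $m>0$ let $\partial_m^\pm$ be the derivation of $U(R)$ that sends
$L^\pm(u)$ to $u^{\pm m}L^\pm(u)$ and kills $L^\mp(u)$ and $q^{c/2}$. These
derivations commute, and their common kernel $U^\circ$ is a graded subalgebra
containing $T$. The coefficients of $l_{11}^\pm(u)$ commute by \eqref{R3}.
Write
\[
l_{11}^\pm(u)=\exp\Big(\sum_{m>0}b_m^\pm u^{\pm m}\Big)t_1^{\pm1},
\qquad\text{so that}\qquad \partial_m^\pm b_l^\pm=\de_{ml}.
\]

We recall the algebraic Stone--von Neumann theorem \cite[Lemma 9.13]{Ka}. Let
commuting operators $b_j$ and commuting operators $\partial_j$ act on a vector
space, with $[\partial_j,b_l]=\de_{jl}$, and suppose that each vector is killed
by almost all monomials in the $\partial_j$. Then the space equals
$\KK[b]\ot\bigcap_j\ker\partial_j$. Applied to left multiplication by $b_m^+$
and right multiplication by $b_m^-$, it gives
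\begin{equation}\label{SvN}
U(R)=\KK[b^+]\ot U^\circ\ot\KK[b^-].
\end{equation}

\begin{prop}\label{prop:small}
The algebra $U^\circ$ is small.
\end{prop}

\begin{proof}
Put $\Lc^\pm(u)=L^\pm(u)D^{\mp1}=1+\ell^\pm(u)$. Let $B^\pm$ be the
$\KK$-subalgebra generated by the coefficients of $\ell^\pm(u)$. It contains
the $b_m^\pm$ and is stable under the derivations. With $Y=B^+\cap U^\circ$ and
$X=B^-\cap U^\circ$, the same theorem gives $B^+=\KK[b^+]\ot Y$ and
$B^-=X\ot\KK[b^-]$. We have $U(R)=B^+TB^-$ by \eqref{R4} and \eqref{torus}, so
\eqref{SvN} yields $U^\circ=YTX$. We now bound $X$ and drop the superscript
$-$. The argument for $Y$ is the same, with left and right interchanged.

Let $B_\Oc\subset B$ be the $\Oc$-algebra generated by the coefficients of
$\ell(u)$, and let $W=B_\Oc/\sum_mB_\Oc\,\ell_{11}[m]$. Then
$\KK\ot_\Oc W\cong X$. There are finitely many monomials of each degree, so
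$W_\be$ is a finitely generated $\Oc$-module. Hence
\[
\dim_\KK X_\be\le\dim_\CC\overline W_\be,\qquad \overline W=W/(q-1)W.
\]
Put $\Omega=\sum q^{(\ep_a,\ep_b)}\e_{aa}\ot\e_{bb}$. Moving $D_1D_2$ to the
right in \eqref{R3} gives
\[
\wh R(u/v)\,\Lc_1(u)\Omega^{-1}\Lc_2(v)\Omega
=\Lc_2(v)\Omega^{-1}\Lc_1(u)\Omega\,\wh R(u/v).
\]
At $q=1$ this reads $(u^2-v^2)[\Lc_1(u),\Lc_2(v)]=0$. The scalar factor can be
cancelled from a power series in $u^{-1},v^{-1}$. Thus $B_\Oc/(q-1)B_\Oc$ is
commutative, and $\overline W$ is a quotient algebra of it.

Let $\mathfrak m=\overline W_{>0}$. In the same way \eqref{QLL} shows that,
at $q=1$ and modulo $\mathfrak m^2$, the matrix $Q$ commutes with
$\ell(-v)\ot1+1\ot\ell(v)$. The entry in row $(b',a)$ and column $(1',1)$ gives
\[
\ell_{ab}(v)+\ell_{b'a'}(-v)\equiv\de_{ab}\,z(v)\pmod{\mathfrak m^2}
\]
for a series $z(v)$ independent of $a$ and $b$. Comparing the diagonal cases
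$a$ and $a'$ shows that $z(v)$ is even. For $b\ne a,a'$ the two generators of
degree $\ep_a-\ep_b+m\de$ are thus proportional in
$\mathfrak m/\mathfrak m^2$. The generator of degree $2\ep_a+m\de$ vanishes
there for even $m$. Degree $m\de$ is spanned by
$\ell_{22}[m],\dots,\ell_{nn}[m]$, together with $z[m]$ if $m$ is even. So the
commutative algebra $\overline W$ is generated by elements indexed by the
positive roots with their multiplicities, and $\dim\overline W_\be\le p(\be)$.
\end{proof}

\section{Gauss decomposition}

\subsection{Decomposition of the R-matrix}
Give $\e_{ac}\ot\e_{bd}$ the \emph{bidegree} $(s,t)=(c-a,d-b)$ and the
\emph{height} $s+t$. The components of a matrix $G$ of a given bidegree or
height are denoted by $G_{(s,t)}$ and $G_{[k]}$. Weight-preserving matrices
have height zero.

Order the vectors $(a,b)$ of a given weight by $a$. Since $\Rb(0)$ is
triangular and invertible, each weight block has a Gauss decomposition over
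$\KK(x)$. Thus
\[
\Rb(x)=R^-(x)R^0(x)R^+(x),\qquad
R^0(x)=\sum_{a,b}\rho_{ab}(x)\,\e_{aa}\ot\e_{bb},
\]
where $R^\pm-1$ has components of bidegree $\pm(s,-s)$ with $s>0$. Write
\[
r^+=R^+_{(1,-1)}=\sum_{i,j}r^+_{ij}\,\e_{i,i+1}\ot\e_{j+1,j},\qquad
r^-=R^-_{(-1,1)}=\sum_{i,j}r^-_{ij}\,\e_{i+1,i}\ot\e_{j,j+1}.
\]
By weight, $r^\pm_{ij}=0$ unless $j=i$ or $j=2n-i$.

\begin{lem}\label{lem:R}
For $a,b\le n+1$ the entries $\rho_{ab}$ of $R^0$ are the functions
\eqref{rho}. All $r^\pm_{jj}$, $1\le j<2n$, are nonzero, and
\begin{gather*}
r^+_{ii}=\frac{\kappa x}{x-1},\qquad
r^+_{i,2n-i}=\frac{-\kappa x}{x-\xi q^{2i}},\qquad
r^-_{i,2n-i}=\frac{-\kappa\xi q^{2i}}{x-\xi q^{2i}}\qquad(i<n),\\
r^\pm_{nn}=\frac{(q^2-q^{-2})x}{x^2-1}.
\end{gather*}
\end{lem}

\begin{proof}
A block of nonzero weight is either $(1)$ or
\[
g_1(x)\begin{pmatrix}1&\kappa x/(x-1)\\ \kappa/(x-1)&1\end{pmatrix},
\]
whose pivots are $g_1(x)$ and $g_1(1/x)^{-1}$. The block of weight zero has the
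basis $(a,a')$. After division by $g_1(x)$, its $(a,b)$ entry is
\begin{equation}\label{zero}
q^{\bar b-\bar a}\Big(w_{ab}-\frac{\kappa}{y-1}\Big)
+\de_{ab'}\frac{\kappa\,x_{ab}}{x-1},\qquad y=x/\xi,
\end{equation}
where $w_{ab}=-\kappa,\ q^{-1},\ 0$ for $a<b$, $a=b$, $a>b$ respectively, and
$x_{ab}=x$ for $a<b$, $x_{ab}=1$ otherwise. We have
\[
\frac{\kappa}{y-1}+\frac{\kappa^2y}{(y-1)(q^{-1}y-q)}=\frac{\kappa}{q^{-2}y-1}.
\]
So one step of Gaussian elimination changes the entries with $2\le a,b\le2'$
only by replacing $y$ with $q^{-2}y$. After $i-1$ steps, the entries with
$i\le a,b\le i'$ are given by \eqref{zero} with $y=x/(\xi q^{2i-2})$. For
$i<n$, dividing the $(i,i+1)$ and $(i+1,i)$ entries by the $(i,i)$ entry gives
$r^\pm_{i,2n-i}$. For $i=n$ we have $y=-q^2x$, and with the factor $g_1(x)$
restored the block is
\[
g_2(x^2)\begin{pmatrix}1&(q^2-q^{-2})x/(x^2-1)\\
(q^2-q^{-2})x/(x^2-1)&1\end{pmatrix}.
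\]
Its pivots are $g_2(x^2)$ and $g_2(x^{-2})^{-1}$.
\end{proof}

\subsection{Gaussian generators}\label{sec:gauss}
By \eqref{R1} and \eqref{R2} there is a unique factorization
\[
L^\pm(u)=F^\pm(u)H^\pm(u)E^\pm(u),\qquad
H^\pm(u)=\diag\big(h_1^\pm(u),\dots,h_{2n}^\pm(u)\big),
\]
with $F^\pm$ lower and $E^\pm$ upper unitriangular. The constant terms of $E^+$
and $F^-$ equal $1$. Let $e_i^\pm(u)$ and $f_i^\pm(u)$ be the $(i,i+1)$ entry
of $E^\pm(u)$ and the $(i+1,i)$ entry of $F^\pm(u)$. We write $E^{(k)}$ and
$F^{(k)}$ for the $k$th superdiagonal of $E$ and the $k$th subdiagonal of $F$.

Fix signs $\sigma,\tau$, and abbreviate $L^\sigma(u)=L=FHE$ and
$L^\tau(v)=\wt L=\wt F\wt H\wt E$, and similarly for the entries. We work over
$U(R)((u^\sigma))((v^\tau))$, so rational functions of $u/v$ are expanded in
powers of $v^\tau$. By \eqref{R3}, \eqref{R4} and unitarity,
\begin{equation}\label{RLL}
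\phi\,\Rb(x)L_1\wt L_2=\phi'\,\wt L_2L_1\Rb(y),\qquad
x=u_\sigma/v_\tau,\quad y=u_{-\sigma}/v_{-\tau},
\end{equation}
with central units $\phi,\phi'$. These are $1$ when $\sigma=\tau$, and they are
$f(x),f(y)$ when $(\sigma,\tau)=(+,-)$.

\begin{prop}\label{prop:gauss}
For $1\le a,b\le2n$ and $1\le i,j<2n$ we have
\begin{align}
\phi\,\rho_{ab}(x)\,h_a\wt h_b&=\phi'\,\rho_{ab}(y)\,\wt h_bh_a,\label{G1}\\
\wt h_b^{-1}e_i\wt h_b&=\frac{\rho_{i+1,b}(y)}{\rho_{ib}(y)}\,e_i
+r^+_{ib}(y)\,\wt e_b-r^+_{i,b-1}(y)\,\wt e_{b-1},\label{G2}\\
\wt h_bf_i\wt h_b^{-1}&=\frac{\rho_{i+1,b}(x)}{\rho_{ib}(x)}\,f_i
+r^-_{ib}(x)\,\wt f_b-r^-_{i,b-1}(x)\,\wt f_{b-1},\label{G3}\\
[e_i,\wt f_j]&=r^+_{ij}(y)\,\wt h_{j+1}\wt h_j^{-1}-r^+_{ij}(x)\,h_i^{-1}h_{i+1},
\label{G4}
\end{align}
where terms with an index out of range are omitted.
\end{prop}

\begin{proof}
Multiplying \eqref{RLL} by $\wt L_2^{-1}$ on both sides gives
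\begin{equation}\label{key}
\phi\,\wt E_2^{-1}\wt H_2^{-1}\,M\,H_1E_1=\phi'\,F_1H_1\,N\,\wt H_2^{-1}\wt F_2^{-1},
\end{equation}
where $M=\wt F_2^{-1}\Rb(x)F_1$ and $N=E_1\Rb(y)\wt E_2^{-1}$. Fix $\lambda>0$
and order the vectors $(a,b)$ by $a-\lambda b$. Call a matrix \emph{lower} or
\emph{upper} if it is block unitriangular for this order, that is, $1$ plus
components with $s-\lambda t<0$ or $s-\lambda t>0$ respectively. Call it
\emph{neutral} if it is invertible and block diagonal. A factorization
lower${}\cdot{}$neutral${}\cdot{}$upper is unique when it exists. The matrices
$F_1,\wt E_2,R^-$ are lower, and $E_1,\wt F_2,R^+$ are upper.

With all R-matrices evaluated at $y$, we have $N=R^-GR^+$, where
\begin{equation}\label{G}
G=\big((R^-)^{-1}E_1R^-\big)\,R^0\,\big(R^+\wt E_2^{-1}(R^+)^{-1}\big).
\end{equation}
This is $R^0$ plus terms of positive height. So we can factor $G=G^-G^0G^+$ by
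recursion on the height, starting from $G^\pm_{[0]}=1$, $G^0_{[0]}=R^0$ and
solving
\begin{equation}\label{rec}
G^-_{[k]}R^0+G^0_{[k]}+R^0G^+_{[k]}
=G_{[k]}-(\text{products of components of height}<k).
\end{equation}
Hence $N=N^-N^0N^+$ with $N^-=R^-G^-$, $N^0=G^0$, $N^+=G^+R^+$. These factors
are $R^-(y),R^0(y),R^+(y)$ plus terms of positive height. In the same way
$M=M^-M^0M^+$, where the factors are $R^-(x),R^0(x),R^+(x)$ plus terms of
negative height.

The neutral factors in \eqref{key} give
$\phi\,\wt H_2^{-1}M^0H_1=\phi'H_1N^0\wt H_2^{-1}$. In height zero this is
\eqref{G1}. The left side has no terms of positive height, so
\begin{equation}\label{G0}
G^0=R^0\qquad\text{for every }\lambda>0.
\end{equation}
Now let $\lambda=1$. The upper factors in \eqref{key} give
\[
M'E_1=N'\wt F_2^{-1},\qquad M'=H_1^{-1}M^+H_1,\quad N'=\wt H_2N^+\wt H_2^{-1}.
\]
In bidegrees $(1,0)$ and $(0,-1)$ this says that $N'_{(1,0)}=E_1^{(1)}$ and
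$M'_{(0,-1)}=-\wt F_2^{(1)}$. In bidegree $(1,-1)$ it therefore reads
\[
H_1^{-1}r^+(x)H_1-\wt F_2^{(1)}E_1^{(1)}
=\wt H_2r^+(y)\wt H_2^{-1}-E_1^{(1)}\wt F_2^{(1)},
\]
which is \eqref{G4}. By \eqref{G} and \eqref{rec} we also have
\[
\wt H_2^{-1}E_1^{(1)}\wt H_2=N^+_{(1,0)}=(R^0)^{-1}G_{(1,0)}
=(R^0)^{-1}E_1^{(1)}R^0-[r^+,\wt E_2^{(1)}].
\]
The coefficient of $\e_{i,i+1}\ot\e_{bb}$ is \eqref{G2}.

Finally, transpose \eqref{RLL} in both factors and pass to the opposite ring.
The result has the same form, with $L^t=E^tHF^t$ and
$\Rb^{\,t}=(R^+)^tR^0(R^-)^t$, and with $(x,\phi)$ and $(y,\phi')$
interchanged. This turns \eqref{G2} into \eqref{G3}.
\end{proof}

\section{Isomorphism between $U_q^{\ext}(A_{2n-1}^{(2)})$ and $U(R)$}

In $U(R)$ put $\psi_j^\pm(u)=h_j^\pm(u)^{-1}h_{j+1}^\pm(u)$ for $j<2n$. For
$i\le n$ define the currents
\begin{equation}\label{X}
X_i^+(u)=u^{\de_{in}}\big(e_i^+(u_+)-e_i^-(u_-)\big),\qquad
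X_i^-(u)=u^{-\de_{in}}\big(f_i^+(u_-)-f_i^-(u_+)\big).
\end{equation}

\subsection{Relations involving the diagonal generators}

\begin{prop}\label{prop:hom}
There is a homomorphism $\Phi:\wt U_q^{\ext}\to U(R)$ that sends $q^{c/2}$,
$h_a^\pm(u)$ and $X_i^\pm(u)$ to the elements with the same names.
\end{prop}

\begin{proof}
The zero mode relations follow from \eqref{R2}, and \eqref{E1} follows from
\eqref{G1}. When $\sigma=\tau$, we may clear denominators in
Proposition~\ref{prop:gauss} and then specialize $u/v$. Take $u=-v$ and
$i=j=b=n$ in \eqref{G2}--\eqref{G4}. This shows that $e_n^\pm(u)$ and
$f_n^\pm(u)$ are odd and that $\psi_n^\pm(u)$ is even. So $X_n^\pm(u)$ is even
and \eqref{E0} holds.

Replace $u$ by $u_\sigma$ in \eqref{G2}. Then $y=u/v_{-\tau}$ does not depend
on $\sigma$, so the terms with $\wt e$ cancel when we subtract the two cases
$\sigma=\pm$. For $b\le n+1$ and $i\le n$ we obtain
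\[
h_b^\tau(v)^{-1}X_i^+(u)h_b^\tau(v)=\frac{\rho_{i+1,b}(y)}{\rho_{ib}(y)}X_i^+(u)
=\gamma_{bi}(v/u_\tau)^{-1}X_i^+(u).
\]
This is the first relation in \eqref{E2}. The second follows from \eqref{G3} on
replacing $u$ by $u_{-\sigma}$.

Let $i,j\le n$. If $i\ne j$, then $r^+_{ij}=0$, and \eqref{G4} gives
\eqref{E3}. If $i=j$, then
\[
[e_i^\sigma(u_\sigma),f_i^\tau(v_{-\tau})]
=r^+_{ii}(uq^{\tau c}/v)\,\psi_i^\tau(v_{-\tau})
-r^+_{ii}(uq^{\sigma c}/v)\,\psi_i^\sigma(u_\sigma).
\]
Multiply by $\sigma\tau$ and sum over both signs. The first term drops out,
being independent of $\sigma$. The expansion of $r^+_{ii}(z)$ in $z^{-1}$ minus
its expansion in $z$ is $(q_i-q_i^{-1})z^{-\de_{in}}\de(z^{d_i})$. Hence
\[
[X_i^+(u),X_i^-(v)]=-(q_i-q_i^{-1})\sum_{\sigma=\pm}\sigma\,
q^{-\sigma\de_{in}c}\,\de\big((uq^{\sigma c}/v)^{d_i}\big)\,\psi_i^\sigma(u_\sigma).
\]
As $\psi_i^-(u)$ is a series in $u^{-d_i}$, the delta function allows us to
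replace $\psi_i^-(u_-)$ by $\psi_i^-(v_+)$. This gives \eqref{E3}.
\end{proof}

\subsection{Surjectivity}

\begin{prop}\label{prop:onto}
The homomorphism $\Phi$ is surjective.
\end{prop}

\begin{proof}
Let $S$ be its image. We say that a series or matrix lies in $S$ if all its
coefficients do. The two halves of a current in \eqref{X} involve disjoint
powers of $u$, so $e_i^\pm$ and $f_i^\pm$ lie in $S$ for $i\le n$. Let $i<n$
and $\sigma=\tau$. The pole of $r^+_{i,2n-i}$ in \eqref{G4} gives
$\psi^\pm_{2n-i}(v)=\psi_i^\pm(v\xi q^{2i})$, so all $h_a^\pm$ lie in $S$. Next
take $b=2n-i$ in \eqref{G2} and \eqref{G3}. Since
$r^\pm_{ib}\ne0=r^\pm_{i,b-1}$, the series $e^\pm_{2n-i}$ and $f^\pm_{2n-i}$
lie in $S$.

Let $k\ge2$, and suppose that $E^{\pm(l)}$ lies in $S$ for all $l<k$. Use the
matrix $G$ of \eqref{G} with $\lambda=k-1$. Its components of height less than
$k$ lie in $S$, and by \eqref{rec} so do those of its factors. The bidegree
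$(k-1,1)$ satisfies $s-\lambda t=0$, so \eqref{rec} and \eqref{G0} show that
$G_{(k-1,1)}$ lies in $S$. By \eqref{G} this means that
\[
[E_1^{(k)},r^-]\,R^0\equiv
R^0\big(R^+\wt E_2^{(k)}(R^+)^{-1}\big)_{(k-1,1)}\pmod S.
\]
Take $\tau=-$ and replace $u$ by $u_\sigma$. Then $y=u/v_+$, and the right side
does not depend on $\sigma$. Subtracting the two cases gives
\[
\big[\big(E^{+(k)}(u_+)-E^{-(k)}(u_-)\big)\ot1,\ r^-(u/v_+)\big]\equiv0\pmod S.
\]
Let $Z$ be any coefficient of $E^{\pm(k)}(u)$. Comparing powers of $v$ and $u$,
we see that $Z$ commutes modulo $S$ with every Taylor coefficient of
$\sum_ir^-_{ij}(x)\e_{i+1,i}$, for each $j$. No $r^-_{jj}$ is zero, so some
linear combination $\sum_i\mu_i\e_{i+1,i}$ of these coefficients has all
$\mu_i\ne0$. Thus
\[
\mu_{a+k-1}Z_{a,a+k}\equiv\mu_{a-1}Z_{a-1,a+k-1}\pmod S,
\]
where the right side is zero for $a=1$. By induction on $a$, the matrix $Z$
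lies in $S$. Hence $E^\pm$ lies in $S$. The transposed argument applies to
$F^\pm$, so $S=U(R)$.
\end{proof}

\subsection{Quadratic and Serre relations}

\begin{prop}\label{prop:ker}
The homomorphisms $\iota=\Phi\circ\varsigma:\wt U_q\to U(R)$ and
$\pr:\wt U_q\to U_q$ have the same kernel.
\end{prop}

\begin{proof}
By uniqueness of the Gauss decomposition, $\partial_m^\pm$ multiplies
$H^\pm(u)$ by $u^{\pm m}$ and kills the other factors. So it kills all the
currents and all $\psi_i^+$, $\psi_i^-$, and $S=\iota(\wt U_q)$ is contained in
$U^\circ$. The map $\iota$ preserves degrees and is $T$-linear, so
$\pi_R\circ\iota$ is a Harish-Chandra map. Lemma~\ref{lem:unique} gives
$\pi_R\circ\iota=\pi_q\circ\pr$. By Proposition~\ref{prop:Uq}, $S$ is therefore
a large subalgebra of $U^\circ$. Both $U^\circ$ and $U_q$ are small, by
Propositions~\ref{prop:small} and~\ref{prop:Uq}. Applying Lemma~\ref{lem:rad}
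to each of them, we find for $z\in\wt U_q$ that
\[
\iota(z)=0\iff\pi_R\big(\iota(\wt U_qz\wt U_q)\big)=0
\iff\pi_q\big(\pr(\wt U_qz\wt U_q)\big)=0\iff\pr(z)=0.\qedhere
\]
\end{proof}

The theorem of Jing, Zhang and Liu now follows.

\begin{thm}\label{thm:main}
For every $f(x)\in\KK[[x]]$ with $f(0)\ne0$, the assignment
\[
q^{c/2}\mapsto q^{c/2},\qquad X_i^\pm(u)\mapsto X_i^\pm(u)\quad(i\le n),\qquad
h_a^\pm(u)\mapsto h_a^\pm(u)\quad(a\le n+1)
\]
extends to an isomorphism $U_q^{\ext}(A_{2n-1}^{(2)})\to U(R)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:ker}, the series $X_i^\pm(uq^i)$ satisfy
\eqref{S1}--\eqref{S3} in $U(R)$. So $\Phi$ descends to $U_q^{\ext}$, and it is
surjective by Proposition~\ref{prop:onto}. Since $h_1^\pm(u)=l_{11}^\pm(u)$, it
sends $b_m^\pm$ to $b_m^\pm$. Consider the composition
\[
\KK[b^+]\ot U_q\ot\KK[b^-]\longrightarrow U_q^{\ext}
\overset{\Phi}{\longrightarrow}U(R).
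\]
The first map is surjective by \eqref{span}. The composition is injective by
\eqref{SvN}, because $U_q$ embeds in $U^\circ$ by Proposition~\ref{prop:ker}.
Hence $\Phi$ is injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} J. Beck, Braid group action and quantum affine algebras,
Comm. Math. Phys. 165 (1994), 555--568.

\bibitem{Bg} G. M. Bergman, The diamond lemma for ring theory,
Adv. Math. 29 (1978), 178--218.

\bibitem{Da1} I. Damiani, Drinfeld realization of affine quantum algebras: the
relations, Publ. RIMS 48 (2012), 661--733; arXiv:1406.6729.

\bibitem{Da2} I. Damiani, From the Drinfeld realization to the Drinfeld--Jimbo
presentation of affine quantum algebras: injectivity, Publ. RIMS 51 (2015),
131--171; arXiv:1407.0341.

\bibitem{DF} J. Ding and I. B. Frenkel, Isomorphism of two realizations of
quantum affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$,
Comm. Math. Phys. 156 (1993), 277--300.

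\bibitem{Dr} V. G. Drinfeld, A new realization of Yangians and quantized affine
algebras, Soviet Math. Dokl. 36 (1988), 212--216.

\bibitem{FM} E. Frenkel and E. Mukhin, The Hopf algebra
$\mathrm{Rep}\,U_q\widehat{\mathfrak{gl}}_\infty$,
Selecta Math. 8 (2002), 537--635.

\bibitem{GM} L. Gow and A. Molev, Representations of twisted $q$-Yangians,
Selecta Math. 16 (2010), 439--499.

\bibitem{GRW} N. Guay, V. Regelskis and C. Wendlandt, Equivalences between
three presentations of orthogonal and symplectic Yangians,
Lett. Math. Phys. 109 (2019), 327--379.

\bibitem{HT} K. Hong and A. Tsymbaliuk, Rank reduction in orthosymplectic
types, arXiv:2610.37460.

\bibitem{Ji} M. Jimbo, Quantum $R$ matrix for the generalized Toda system,
Comm. Math. Phys. 102 (1986), 537--547.

\bibitem{JLM1} N. Jing, M. Liu and A. Molev, Isomorphism between the $R$-matrix
and Drinfeld presentations of quantum affine algebra: type $C$,
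J. Math. Phys. 61 (2020), 031701.

\bibitem{JLM2} N. Jing, M. Liu and A. Molev, Isomorphism between the $R$-matrix
and Drinfeld presentations of quantum affine algebra: types $B$ and $D$,
SIGMA 16 (2020), 043.

\bibitem{JZL} N. Jing, X. Zhang and M. Liu, R-matrix presentation of quantum
affine algebra in type $A_{2n-1}^{(2)}$, arXiv:2202.03403.

\bibitem{Ka} V. G. Kac, Infinite dimensional Lie algebras, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{LP} A. Liashyk and S. Z. Pakuliak, On the R-matrix realization of
quantum loop algebras, arXiv:2106.10666.

\bibitem{Lu} G. Lusztig, Introduction to quantum groups, Birkh\"auser, 1993.

\bibitem{Mo} A. Molev, Yangians and classical Lie algebras,
Amer. Math. Soc., 2007.

\bibitem{RS} N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky, Central
extensions of quantum current groups, Lett. Math. Phys. 19 (1990), 133--142.

\bibitem{XLZ} P. Xu, H. Lin and H. Zhang, Isomorphism between the R-matrix and
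Drinfeld presentations of quantum affine superalgebra for type $A$,
arXiv:2609.35067.

\end{thebibliography}

\end{document}
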